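\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Pr{\mathrm{P}}
\def\d{\mathrm{d}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Wc{\mathcal{W}}
\def\PU{\mathcal{P}^n_U}
\def\CW{\mathcal{C}_{\mathcal W}}
\def\PV{\overline{\mathcal{P}}_V}
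\def\Omb{\overline{\Omega}}
\def\mub{\overline{\mu}}
\def\ab{\overline{\alpha}}
\def\mb{\mathbf{m}}
\def\mf{\mathfrak{m}}
\def\WN{\mathbb{W}}
\def\om{\omega}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Law{\mathrm{Law}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}.}

\title{Mean Field Games of Controls with controlled common noise:\\ limit theory and existence without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the limits of approximate open loop Nash equilibria in games where the players interact through the empirical distribution of their states and controls. The action space is compact, the dynamics are Lipschitz, and the rewards are continuous with polynomial growth. We assume no separability, non--degeneracy, boundedness, convexity or monotonicity. The volatility of the common noise may depend on the state, on the control and on their distribution. The limit is described by a Fokker--Planck equation driven by a martingale measure, which in general cannot be replaced by the common noise. Every limit of approximate Nash equilibria is a measure--valued solution in this sense. Conversely, every such solution is a limit of approximate Nash equilibria whose error vanishes uniformly over the players. Finally, we prove that solutions always exist, with or without common noise. In particular, $\eps$--strong equilibria exist for every $\eps>0$.
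\end{abstract}

\section{Introduction}

Mean field games (MFG) were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe the equilibria of symmetric games with many players. When equilibria are not unique, justifying this description takes two theorems. The limits of approximate Nash equilibria should solve the MFG, and every solution of the MFG should be such a limit. For open loop controls and interaction through the states, both were proved by Lacker \cite{Lacker} (see also Fischer \cite{Fischer}).

\medskip
We are interested in interaction through the controls. Player $i\in\{1,\dots,N\}$ chooses a process $\alpha^i$ and has the state
\begin{align*}
\d X^i_t&=b(t,X^i_t,\mu^N,\mub^N_t,\alpha^i_t)\d t+\sigma(t,X^i_t,\mu^N,\mub^N_t,\alpha^i_t)\d W^i_t+\sigma_0(t,X^i_t,\mu^N,\mub^N_t,\alpha^i_t)\d B_t,\\
\mu^N_t&:=\frac1N\sum_{j=1}^N\delta_{X^j_t},\qquad \mub^N_t:=\frac1N\sum_{j=1}^N\delta_{(X^j_t,\alpha^j_t)},
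\end{align*}
where $B$ is the common noise. The player maximizes $\E[\int_0^TL(t,X^i_t,\mu^N,\mub^N_t,\alpha^i_t)\d t+g(X^i_T,\mu^N)]$. The difficulty is that $t\mapsto\mub^N_t$ may oscillate faster and faster as $N$ grows.

\medskip
The closest result is due to Djete \cite{Djete}. He records these oscillations by the limit $\Lambda$ of $\delta_{\mub^N_t}(\d m)\d t$, defines measure--valued solutions through a Fokker--Planck equation, and proves the two theorems under the following restrictions.
\begin{itemize}
\item The functions $b$, $\sigma\sigma^\top$ and $L$ are \emph{separable}: the control and the law of the controls appear in different summands.
\item The matrix $\sigma\sigma^\top$ is uniformly non--degenerate, and $b,\sigma$ are bounded.
\item The matrix $\sigma_0$ is constant.
\end{itemize}
He proves existence when there is no common noise, and remarks that a discretization should give it in general. The sequel \cite{DjeteCL} treats closed loop controls, again with separability, non--degeneracy and constant $\sigma_0$. Bo, Wang and Yu \cite{BWY} develop a limit theory for reflected states, with Nash equilibria understood in a weak sense.

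\medskip
A second group of works obtains rates of convergence under monotonicity, dissipativity or smallness conditions; see Lauri\`ere and Tangpi \cite{LT} and Possama\"i and Tangpi \cite{PT}. Within this group, Jackson and M\'esz\'aros \cite{JM} dispense with separability for displacement monotone games, and Bayraktar and Horikawa \cite{BH} allow a controlled $\sigma_0$ for monotone separable games. Without interaction through the controls, weak equilibria with common noise were constructed by Carmona, Delarue and Lacker \cite{CDL}, and by Barrasso and Touzi \cite{BT} when both volatilities are controlled. The latter paper does not study the $N$--player game. As far as we know, the limit points have not been characterized for a controlled $\sigma_0$, even when the interaction is through the states only.

\medskip
We remove all the restrictions listed above, and we prove existence in the same generality. This requires two changes in the notion of solution. First, a deviating player observes $\mub^N_t$ and can react to its oscillations, so a deviation in the limit must be a function of the variable $m$ of $\Lambda$. Second, an oscillating exposure to $B$ creates new sources of common randomness. We record them by a martingale measure $M$ with intensity $\Lambda$, the limit of $\delta_{\mub^N_t}(\d m)\d B_t$. Remark \ref{rem:examples} shows that both changes are needed. Under the assumptions of \cite{Djete} they have no effect, and we recover the solutions of that paper. Our converse theorem also bounds the error of every player, where \cite{Djete} bounds the average error. As in \cite{Djete}, the controls are open loop and the action space is compact; we do not treat the unbounded actions allowed in \cite{Lacker}.

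\medskip
Section \ref{sec:setup} contains the definitions and the results. The two limit theorems are proved in Section \ref{sec:proofs}, and existence in Section \ref{sec:existence}. The Appendix compares our solutions with those of \cite{Djete}.

\medskip
\noindent{\bf\large Notations}. $(i)$ For a Polish space $A$, the set $\Pc(A)$ of probability measures carries the weak topology, and $\Pc_p(A)$ carries the Wasserstein metric $\Wc_p$. We write $\la f,\lambda\ra:=\int f\d\lambda$. For each $A$, we denote by $\Phi:\Pc(A)\times[0,1]\to A$ a Borel map such that $\Phi(\lambda,\cdot)$ sends the Lebesgue measure to $\lambda$ \cite[Lemma 3.22]{Kallenberg}.

$(ii)$ $\mathbb M(A)$ is the set of measures $\Lambda(\d t,\d a)=\Lambda_t(\d a)\d t$ on $[0,T]\times A$ with $\Lambda_t\in\Pc(A)$, endowed with the weak topology. A path $x$ stopped at $t$ is written $x_{t\wedge\cdot}$. To obtain $\Lambda_{t\wedge\cdot}$, we replace $\Lambda_s$ by a fixed Dirac mass for $s>t$.

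$(iii)$ A grid of mesh $h$ consists of the points $t_j:=jh$, where $T/h$ is an integer. Its cells are the intervals $(t_j,t_{j+1}]$, and on such a cell $[t]:=t_j$. For matrices, $a:a':=\mathrm{Tr}(a^\top a')$. The constant $C$ may change from line to line.

\section{Mean field games of controls: Setup and main results}\label{sec:setup}

We fix $T>0$, integers $n\ge1$ and $\ell\ge0$, exponents $q>p\ge2$, a law $\nu\in\Pc_q(\R^n)$ and a nonempty compact metric space $U$. The case $\ell=0$ is the one without common noise. Set $\PU:=\Pc_p(\R^n\times U)$ and $\CW:=C([0,T];\Pc_p(\R^n))$. For $\pi\in\CW$ and $m\in\PU$, let
\[
\|\pi\|_t:=\sup_{s\le t}\la|x|^p,\pi_s\ra^{1/p},\qquad |m|:=\la|x|^p,m\ra^{1/p},\qquad K_t(\pi,m):=1+\|\pi\|_t+|m|.
\]
The data are
\[
(b,\sigma,\sigma_0,L):[0,T]\times\R^n\times\CW\times\PU\times U\to\R^n\times\R^{n\times n}\times\R^{n\times\ell}\times\R,\qquad g:\R^n\times\CW\to\R.
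\]
The following assumption is in force throughout.

\begin{assumption}\label{assum}
$(i)$ The functions $b,\sigma,\sigma_0,L,g$ are continuous. At time $t$, the first four depend on $\pi$ only through $\pi_{t\wedge\cdot}$.

$(ii)$ The functions $b,\sigma,\sigma_0$ are Lipschitz in $(x,\pi,m)$, uniformly in $(t,u)$.

$(iii)$ $|L(t,x,\pi,m,u)|+|g(x,\pi)|\le C\big(|x|+K_T(\pi,m)\big)^p$.
\end{assumption}

Since $U$ is compact, it follows that $|(b,\sigma,\sigma_0)(t,x,\pi,m,u)|\le C(|x|+K_t(\pi,m))$.

\subsection{The $N$--player game}

Let $B$, $(W^i)_{i\ge1}$ and $(\xi^i)_{i\ge1}$ be independent, where $B$ and $W^i$ are Brownian motions of dimensions $\ell$ and $n$, and $\xi^i$ has law $\nu$. Let $\mathbb F^N=(\mathcal F^N_t)$ be the completed filtration generated by $B$ and $(\xi^i,W^i)_{i\le N}$. The set of $U$--valued $\mathbb F^N$--predictable processes is denoted by $\Ac^N$.

An $\mathbb F^N$--\emph{flow} is a pair $e=(\mu,\mub)$ of $\mathbb F^N$--predictable processes, where $\mu$ has paths in $\CW$, $\mub$ takes values in $\PU$, and
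\[
\|e\|^q:=\E\Big[\|\mu\|_T^q+\int_0^T|\mub_t|^q\d t\Big]<\infty.
\]
For such a flow, $i\le N$ and $\beta\in\Ac^N$, let $X=X^i[e,\beta]$ be the solution of
\[
\d X_t=b(t,X_t,\mu,\mub_t,\beta_t)\d t+\sigma(t,X_t,\mu,\mub_t,\beta_t)\d W^i_t+\sigma_0(t,X_t,\mu,\mub_t,\beta_t)\d B_t,\qquad X_0=\xi^i,
\]
and set
\[
R_i(e,\beta):=\E\Big[\int_0^TL(t,X_t,\mu,\mub_t,\beta_t)\d t+g(X_T,\mu)\Big].
\]
A \emph{profile} is an element $\ab=(\alpha^1,\dots,\alpha^N)$ of $(\Ac^N)^N$. It defines a map on flows,
\[
\Upsilon^{\ab}(e)_t:=\Big(\frac1N\sum_{i=1}^N\delta_{X^i_t[e,\alpha^i]},\ \frac1N\sum_{i=1}^N\delta_{(X^i_t[e,\alpha^i],\alpha^i_t)}\Big).
\]
Its unique fixed point $e^{\ab}$ (see Lemma \ref{lem:est}) is the pair $(\mu^N,\mub^N)$ of the Introduction. The reward and the \emph{regret} of player $i$ are
\[
J_i(\ab):=R_i(e^{\ab},\alpha^i),\qquad \Ec_i(\ab):=\sup_{\beta\in\Ac^N}J_i(\ab^{-i},\beta)-J_i(\ab),
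\]
where $(\ab^{-i},\beta)$ is the profile in which $\beta$ replaces $\alpha^i$.

\begin{definition}
A profile $\ab$ is an $(\eps_1,\dots,\eps_N)$--Nash equilibrium if $\Ec_i(\ab)\le\eps_i$ for all $i$. It is an $\eps$--Nash equilibrium if $\max_i\Ec_i(\ab)\le\eps$.
\end{definition}

\subsection{Mean field games of controls}

\subsubsection{$\eps$--Strong equilibrium}

We write $\Ac,\xi,W,X,R$ for $\Ac^1,\xi^1,W^1,X^1,R_1$. A $B$--\emph{flow} is a flow which is predictable for the completed filtration of $B$. For a $B$--flow $e$ and $\alpha\in\Ac$, set
\[
v(e):=\sup_{\beta\in\Ac}R(e,\beta),\qquad \Upsilon^\alpha(e)_t:=\big(\Law(X_t[e,\alpha]\,|\,B),\ \Law(X_t[e,\alpha],\alpha_t\,|\,B)\big).
\]
Integrating out $(\xi,W)$ gives a version of $\Upsilon^\alpha(e)$ which is a $B$--flow. Let $e^\alpha$ be the unique fixed point of $\Upsilon^\alpha$.

\begin{definition}
A control $\alpha\in\Ac$ is an $\eps$--strong MFG equilibrium if $\Ec(\alpha):=v(e^\alpha)-R(e^\alpha,\alpha)\le\eps$.
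\end{definition}

\subsubsection{Measure--valued equilibrium}

Fix a countable family $(\phi_j)_{j\ge0}$ of bounded Lipschitz functions on $\PU$, with $\phi_0=1$, which is closed under products and generates the Borel $\sigma$--field. The canonical space is
\[
\Omb:=\CW\times\mathbb M(\PU)\times C([0,T];\R^\ell)^{\mathbb N},
\]
with canonical element $\om=(\mu,\Lambda,(M^j)_{j\ge0})$ and filtration $\Gc_t:=\sigma(\om_{t\wedge\cdot})$. We write $B:=M^0$, and we take $(\Lambda_t)$ predictable. A function of $(t,\om,m)$ is called \emph{predictable} if it is a Borel function of $(t,\om_{t\wedge\cdot},m)$. A flow $e=(\mu,\mub)$ is represented in $\Omb$ by
\[
\om[e]:=\Big(\mu,\ \delta_{\mub_t}(\d m)\d t,\ \Big(\int_0^\cdot\phi_j(\mub_t)\d B_t\Big)_{j\ge0}\Big).
\]
The laws of $\om[e^{\ab}]$ and $\om[e^\alpha]$ are denoted by $\Pr^{\ab}$ and $\Pr^\alpha$.

\paragraph{Measure--valued control rules}
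Given $\Pr\in\Pc(\Omb)$, put $\mb(\d t,\d\om,\d m):=\Pr(\d\om)\Lambda(\d t,\d m)$. We say that $M$ is a \emph{martingale measure with intensity} $\Lambda$ if the $M^j$ are martingales starting from $0$, with
\begin{equation}\label{eq:bracket}
\la M^i,M^j\ra_t=\mathrm I_\ell\int_0^t\la\phi_i\phi_j,\Lambda_s\ra\d s.
\end{equation}
An \emph{elementary} integrand is a finite sum of terms $Z\mathbf 1_{(s,s']}(t)\phi_j(m)$, where $Z$ is a bounded continuous $\R^\ell$--valued function of $\om_{s\wedge\cdot}$. The integral of such a term is $Z\cdot(M^j_{s'}-M^j_s)$. By the monotone class theorem, elementary integrands are dense among the predictable elements of $L^2(\mb;\R^\ell)$. The integral $\iint H\cdot M(\d t,\d m)$ therefore extends to these by isometry. It is the usual integral against a martingale measure; see El Karoui and M\'el\'eard \cite{EKM}.

For $f\in C^2(\R^n)$, with the coefficients evaluated at $(t,x,\pi,m,u)$, let
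\[
\Lc^{\pi,m}_tf(x,u):=b\cdot\nabla f(x)+\tfrac12(\sigma\sigma^\top+\sigma_0\sigma_0^\top):\nabla^2f(x),\qquad \Bc^{\pi,m}_tf(x,u):=\sigma_0^\top\nabla f(x).
\]
If $f\in C^2_c(\R^n)$, then $|\Lc^{\pi,m}_tf|+|\Bc^{\pi,m}_tf|^2\le C_fK_t(\pi,m)^2$.

\begin{definition}\label{def:rule}
Let $\Pr\in\Pc(\Omb)$ be such that $M$ is a martingale measure with intensity $\Lambda$, $\E^\Pr\|\mu\|_T^q<\infty$, and $m(\d x,U)=\mu_t(\d x)$, $\mb$--a.e.

$(i)$ A \emph{response} to $\Pr$ is a pair $(\mu',\gamma)$. Here $\mu'$ is a process with paths in $\CW$, adapted up to null sets, with $\E^\Pr\|\mu'\|_T^p<\infty$. The map $\gamma=\gamma_t(\om,m)$ is predictable and $\PU$--valued, and its first marginal is $\mu'_t$, $\mb$--a.e. For all $f\in C^2_c(\R^n)$ and $t\le T$, we require that, $\Pr$--a.s.,
\begin{equation}\label{eq:FP}
\la f,\mu'_t\ra=\la f,\nu\ra+\int_0^t\!\!\int\la\Lc^{\mu,m}_sf,\gamma_s(m)\ra\,\Lambda(\d s,\d m)+\int_0^t\!\!\int\la\Bc^{\mu,m}_sf,\gamma_s(m)\ra\cdot M(\d s,\d m).
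\end{equation}

$(ii)$ $\Pr$ is a \emph{measure--valued control rule} if $(\mu,\mathrm{id})$ is a response, where $\mathrm{id}_t(m):=m$. The set of these rules is $\PV$.
\end{definition}

One should read $\gamma_t(m)$ as the conditional law of the state and control of a deviating player, at those instants near $t$ when the population plays $m$.

\paragraph{MFG solution}
For $\Pr\in\PV$ and a response $(\mu',\gamma)$, define
\[
J(\Pr;\mu',\gamma):=\E^\Pr\Big[\int_0^T\!\!\int\la L(t,\cdot,\mu,m,\cdot),\gamma_t(m)\ra\Lambda(\d t,\d m)+\la g(\cdot,\mu),\mu'_T\ra\Big].
\]
Let $V(\Pr)$ be the supremum of this quantity over all responses, and set
\[
J(\Pr):=J(\Pr;\mu,\mathrm{id}),\qquad \Ec(\Pr):=V(\Pr)-J(\Pr).
\]

\begin{definition}
A rule $\Pr\in\PV$ is an $\eps$--measure--valued MFG solution if $\Ec(\Pr)\le\eps$. It is a measure--valued MFG solution if $\Ec(\Pr)=0$.
\end{definition}

\paragraph{Comparison with the solutions of \cite{Djete}}
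Suppose that $\sigma_0$ does not depend on $(m,u)$. The last term of \eqref{eq:FP} is then $\int_0^t\la\sigma_0^\top\nabla f,\mu'_s\ra\cdot\d B_s$. All the definitions above thus make sense for laws of $(\mu,\Lambda,B)$ alone, with $B$ a Brownian motion in the filtration of this triple. We call the resulting objects \emph{reduced}. The next statement is proved in the Appendix.

\begin{proposition}\label{prop:compare}
$(i)$ If $\sigma_0$ does not depend on $(m,u)$, the reduced $\eps$--solutions are exactly the laws of $(\mu,\Lambda,B)$ under $\eps$--measure--valued MFG solutions.

$(ii)$ Under {\rm\cite[Assumption 2.1]{Djete}}, they are also exactly the laws of $(\mu,\Lambda,B)$ under the $\eps$--measure--valued MFG solutions of {\rm\cite{Djete}}.

$(iii)$ If $\ell=0$, each $\Pr\in\PV$ is the law of $(\mu,\Lambda)$ under a rule, with the same regret, of the model with $\ell=1$ and $\sigma_0=0$.
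\end{proposition}

\subsection{Main limit results}

Convergence in $\Pc(\Omb)$ means weak convergence. For the laws $\Pr^{\ab}$ and $\Pr^\alpha$, the moment bound of Lemma \ref{lem:est} upgrades it to convergence in $\Wc_p$ of the laws of $(\mu,\Lambda,B)$.

\begin{theorem}[Limit Theorem]\label{thm:limit}
$(i)$ For each $N$, let $\ab^N$ be a profile of the $N$--player game. Then $(\Pr^{\ab^N})_N$ is relatively compact. If it converges to $\Pr$ along a subsequence, then $\Pr\in\PV$ and, along this subsequence,
\[
J(\Pr)=\lim_N\frac1N\sum_{i=1}^NJ_i(\ab^N),\qquad \Ec(\Pr)\le\liminf_N\frac1N\sum_{i=1}^N\Ec_i(\ab^N).
\]

$(ii)$ Let $(\alpha^k)\subset\Ac$. Then $(\Pr^{\alpha^k})_k$ is relatively compact. If it converges to $\Pr$, then $\Pr\in\PV$, $J(\Pr)=\lim_kR(e^{\alpha^k},\alpha^k)$ and $\Ec(\Pr)\le\liminf_k\Ec(\alpha^k)$.
\end{theorem}

\begin{theorem}[Converse Limit Theorem]\label{thm:converse}
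Let $\Pr\in\PV$.

$(i)$ If $\ell\ge1$, or if $\ell=0$ and $\Pr$ is a Dirac mass, there is $(\alpha^k)\subset\Ac$ with $\Pr^{\alpha^k}\to\Pr$ and $\Ec(\alpha^k)\to\Ec(\Pr)$.

$(ii)$ In all cases, there are profiles $\ab^N$, $N\ge1$, such that
\[
\Pr^{\ab^N}\to\Pr\qquad\mbox{and}\qquad\max_{i\le N}\Ec_i(\ab^N)\to\Ec(\Pr).
\]
In the cases covered by $(i)$, the control of player $i$ is a function of $(\xi^i,W^i,B)$, and this function is the same for all $i$.
\end{theorem}

In particular, the measure--valued MFG solutions are exactly the limits of $\eps_N$--Nash equilibria with $\eps_N\to0$. The restriction in $(i)$ is necessary, because every $\Pr^\alpha$ is a Dirac mass when $\ell=0$.

The two theorems apply to arbitrary profiles. They therefore also give the limit theory of the cooperative problem, which is obtained in \cite{DPT,DjeteMFC} for an uncontrolled $\sigma_0$.

\begin{corollary}
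If $\ell\ge1$, then $\displaystyle\lim_{N\to\infty}\sup_{\ab}\frac1N\sum_{i=1}^NJ_i(\ab)=\sup_{\alpha\in\Ac}R(e^\alpha,\alpha)=\max_{\Pr\in\PV}J(\Pr)$.
\end{corollary}

\begin{remark}\label{rem:examples}
In the following examples $n=1$, $\nu=\delta_0$ and $b=\sigma=g=0$.

$(i)$ \emph{The martingale measure is needed.} Take $\ell=1$, $U=\{-1,1\}$, $\sigma_0=u$ and $L=u\int u'\,m(\d x,\d u')$. The profile $\alpha^i_t=(-1)^{\lfloor Nt\rfloor}$ gives each player the largest possible reward $T$, so it is an exact Nash equilibrium. In the limit $\mu_t=\delta_{\widetilde B_t}$, where $\widetilde B$ is a Brownian motion independent of $B$. This process solves no Fokker--Planck equation driven by $B$.

$(ii)$ \emph{Responses must depend on $m$.} Take $\ell=0$, $U=\mathbb Z/3\mathbb Z$ and $L=\int a(u-u')m(\d x,\d u')$, with $(a(0),a(1),a(2))=(1,2,-3)$. The rule for which $\Lambda_t$ is uniform on the three measures $\delta_{(0,u)}$ has reward $T$, while every response that ignores $m$ earns $0$. However, the response $\gamma(\delta_{(0,u)})=\delta_{(0,u+1)}$ earns $2T$. By Theorem \ref{thm:limit}, this rule is not a limit of profiles with vanishing regret.
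\end{remark}

\subsection{Existence}

\begin{theorem}\label{thm:existence}
The set of measure--valued MFG solutions is nonempty and compact. If $\ell=0$, it contains a Dirac mass. Consequently, for every $\ell\ge0$ and $\eps>0$, there is an $\eps$--strong MFG equilibrium, and the $N$--player game has an $\eps$--Nash equilibrium for all large $N$.
\end{theorem}

\section{Proof of main results}\label{sec:proofs}

For quantities indexed by a running time $t$, tightness and convergence in law or in measure refer to the probability $\d t\otimes\P/T$. We often use the following elementary fact, together with the uniform integrability given by bounded moments of order $q$.

\begin{itemize}
\item[(C)] If $(A^k)$ is tight, the distance between $A^k$ and $\widetilde A^k$ tends to $0$ in probability, and $F$ is continuous, then $F(A^k)-F(\widetilde A^k)\to0$ in probability.
\end{itemize}

\subsection{Limit of Nash equilibria}

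\paragraph{Idea of the proof}
As in \cite{Lacker,Djete}, we turn a response into a deviation for each player, and we average the Nash inequalities. The controls are sampled from a mollified conditional law. This device is used in \cite{DjeteMFC,Djete} and goes back to Gy\"ongy \cite{Gyongy}. The cutoff and the mollifier come from proofs of the superposition principle \cite{Trevisan,LSZ}. Here the sampling is renewed at each step of a fine grid and reacts to the current value of $\mub^N_t$. The mollified response is identified through a uniqueness result that needs no ellipticity.

\subsubsection{Technical lemmas}

For two flows $e=(\mu,\mub)$ and $e'=(\mu',\mub')$, set
\[
D(e,e')^p:=\E\Big[\sup_{t\le T}\Wc_p(\mu_t,\mu'_t)^p+\int_0^T\Wc_p(\mub_t,\mub'_t)^p\d t\Big].
\]
A sequence of flows $e^k=(\mu^k,\mub^k)$ is \emph{tame} if $\sup_k\|e^k\|<\infty$, $(\mu^k)$ is tight in $\CW$, and $(\mub^k_t)$ is tight in $\PU$. In that case $(\om[e^k])$ is tight.

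\begin{lemma}\label{lem:est}
Let $\Upsilon$ and $\Upsilon^k$ stand for any of the maps $\Upsilon^{\ab}$, $\Upsilon^\alpha$. The constants below depend only on the data.

$(i)$ $\E\sup_{s\le t}|X^i_s[e,\beta]|^q\le C_0\big(1+\int_0^t\E[\|\mu\|_s^q+|\mub_s|^q]\d s\big)$.

$(ii)$ $\Upsilon$ has a unique fixed point $e^*$. It satisfies $\|e^*\|\le C$, and $D(e,e^*)\le CD(e,\Upsilon(e))$ for every $e$.

$(iii)$ If $\sup_k\|e^k\|<\infty$, the family of all processes $X^i[e^k,\beta]$ is tight, and $(\Upsilon^k(e^k))$ is tame. In particular, any sequence of fixed points is tame.

$(iv)$ If $(e^k)$ and $(e'^k)$ are tame and $D(e^k,e'^k)\to0$, then the distance between $\om[e^k]$ and $\om[e'^k]$ tends to $0$ in probability, and $\sup_{i,\beta}|R_i(e^k,\beta)-R_i(e'^k,\beta)|\to0$.
\end{lemma}

\begin{proof}
Let $d_t(e,e'):=\E[\sup_{s\le t}\Wc_p(\mu_s,\mu'_s)^p+\Wc_p(\mub_t,\mub'_t)^p]$. The inequalities of Burkholder--Davis--Gundy and Gronwall give $(i)$ and
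\begin{equation}\label{eq:lip}
\E\sup_{s\le t}|X^i_s[e,\beta]-X^i_s[e',\beta]|^p\le C\int_0^td_s(e,e')\d s.
\end{equation}
Hence $d_t(\Upsilon(e),\Upsilon(e'))\le C\int_0^td_s(e,e')\d s$. Picard iteration gives the unique fixed point, and its moment bound follows from $(i)$ and Jensen's inequality. Moreover,
\[
d_t(e,e^*)\le Cd_t(e,\Upsilon(e))+C\int_0^td_s(e,e^*)\d s.
\]
By Gronwall's lemma, $D(\Upsilon(e),e^*)^p\le C\int_0^Td_s(e,e^*)\d s\le CD(e,\Upsilon(e))^p$. This proves $(ii)$.

Since $q>2$, Aldous' criterion shows that It\^o processes are tight as soon as their initial values are tight and
\begin{equation}\label{eq:aldous}
\E\int_0^T\big(|\mbox{drift}|^{q/2}+|\mbox{volatility}|^q\big)\d t\quad\mbox{is bounded.}
\end{equation}
This applies to the processes in $(iii)$. Consider random measures on $C([0,T];\R^n)$ whose means are mixtures of the laws of these processes. They are tight for the weak topology, because their means are. They are tight for $\Wc_p$, because their $q$-th moments have bounded expectation. Taking time marginals and using the compactness of $U$, we obtain $(iii)$.

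The first claim of $(iv)$ follows from Doob's inequality, as the $\phi_j$ are Lipschitz. For the second, apply \eqref{eq:lip}, $(iii)$ and (C) along an arbitrary sequence $(i_k,\beta^k)$.
\end{proof}

In the next two lemmas, $(e^k)$ is tame and $\om^k:=\om[e^k]$ converges in law to some $\Pr\in\Pc(\Omb)$. Then $(t,\om^k,\mub^k_t)$ converges in law to $\mb/T$. By Fatou's lemma, $\E^\Pr\|\mu\|^q_T+\int|m|^q\d\mb<\infty$.

Let $\gamma$ be predictable and $\PU$--valued. We say that a sequence of predictable processes $\gamma^k$ \emph{follows} $\gamma$ if
\[
(t,\om^k,\mub^k_t,\gamma^k_t)\quad\mbox{converges in law to}\quad(t,\om,m,\gamma_t(\om,m))\ \mbox{under }\mb/T.
\]
For instance, $\mub^k$ follows $\mathrm{id}$. Call $G_t(\om,m)$ \emph{regular} if it is a continuous $\PU$--valued function of $(t,\om_{t\wedge\cdot},m)$. Every $\gamma$ is a limit in $\mb$--measure of regular maps. Indeed, one can approximate it by a finitely valued map $\sum_i\mathbf 1_{A_i}m_i$, and then approximate $(\mathbf 1_{A_i})_i$ by a continuous partition of unity.

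\begin{lemma}\label{lem:integrals}
Let $\gamma^k$ follow $\gamma$. Let $\eta^k$ be adapted processes with paths in $C([0,T];\Pc(\R^n))$, such that $w^k:=(\om^k,\eta^k)$ converges in law to $w=(\om,\eta)$. Then $M$ is a martingale measure with intensity $\Lambda$ in the filtration of $w$.

Moreover, let $F$ and $H$ be continuous functions of $(s,\pi,\lambda,m,m')\in[0,T]\times\CW\times\Pc(\R^n)\times(\PU)^2$, with values in $\R$ and $\R^\ell$. Assume that they are non--anticipative in $\pi$ and that $|F|+|H|^2\le CK_s(\pi,m)^2$. Then, for each $t$ and jointly with $w^k$,
\[
\int_0^tF(s,\mu^k,\eta^k_s,\mub^k_s,\gamma^k_s)\d s+\int_0^tH(s,\mu^k,\eta^k_s,\mub^k_s,\gamma^k_s)\cdot\d B_s
\]
converges in law to
\[
\int_0^t\!\!\int F(s,\mu,\eta_s,m,\gamma_s(m))\Lambda(\d s,\d m)+\int_0^t\!\!\int H(s,\mu,\eta_s,m,\gamma_s(m))\cdot M(\d s,\d m).
\]
\end{lemma}

\begin{proof}
The martingale property and \eqref{eq:bracket} hold for each $k$. They can be tested against bounded continuous functions of $w^k_{s\wedge\cdot}$, and they pass to the limit because the brackets are bounded.

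For the second claim, we make three approximations. Each changes both expressions by an amount which is arbitrarily small in $L^1$, uniformly for large $k$. First, $K^2$ is uniformly integrable, so we may truncate $F$ and $H$ and assume them bounded. Second, for a regular map $G$,
\[
\E\int_0^T1\wedge\Wc_p\big(\gamma^k_s,G_s(\om^k,\mub^k_s)\big)\d s\longrightarrow\int1\wedge\Wc_p(\gamma,G)\,\d\mb,
\]
and the right side can be made arbitrarily small. By (C) and the It\^o isometry, we may replace $\gamma^k_s$ by $G_s(\om^k,\mub^k_s)$ and $\gamma$ by $G$. The integrands are now bounded continuous functions of $(s,w,m)$, so the integral of $F$ is a continuous function of $w$. Third, approximate $H$ in $L^2$ by an integrand $H'$ which is elementary for the filtration of $w$. The integral of $H'$ against $M$ is a continuous function of $w$. The bounded variable $\iint|H-H'|^2\d\Lambda$ is also continuous in $w$, and by the isometry its expectation controls the error.
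\end{proof}

\begin{lemma}\label{lem:rule}
$(i)$ Suppose that $\Wc_p(\mub^k_t(\cdot,U),\mu^k_t)\to0$ in measure and that, for all $f\in C^2_c(\R^n)$ and $t\le T$,
\begin{equation}\label{eq:approxFP}
\la f,\mu^k_t\ra-\la f,\nu\ra-\int_0^t\la\Lc_s^{\mu^k,\mub^k_s}f,\mub^k_s\ra\d s-\int_0^t\la\Bc_s^{\mu^k,\mub^k_s}f,\mub^k_s\ra\cdot\d B_s\to0\quad\mbox{in probability.}
\end{equation}
Then $\Pr\in\PV$.

$(ii)$ Let $\Pr\in\PV$ and let $(\mu',\gamma)$ be a response. Suppose that $(\mu'^k,\mub'^k)$ is tame, that $(\om^k,\mu'^k)\to(\om,\mu')$ in law, and that $\mub'^k$ follows $\gamma$. Then
\[
\E\Big[\int_0^T\la L(t,\cdot,\mu^k,\mub^k_t,\cdot),\mub'^k_t\ra\d t+\la g(\cdot,\mu^k),\mu'^k_T\ra\Big]\to J(\Pr;\mu',\gamma).
\]
\end{lemma}

\begin{proof}
For $(i)$, the marginal constraint passes to the limit, and Lemma \ref{lem:integrals} applies with $\eta^k=\mu^k$ and $\gamma^k=\mub^k$. For $(ii)$, the maps $(t,\pi,m,m')\mapsto\la L(t,\cdot,\pi,m,\cdot),m'\ra$ and $(\pi,\lambda)\mapsto\la g(\cdot,\pi),\lambda\ra$ are continuous for $\Wc_p$ and have growth of order $p<q$.
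\end{proof}

The next lemma adapts the $L^2$ argument of Kurtz and Xiong \cite{KX}.

\begin{lemma}\label{lem:unique}
On some filtered space, let $M$ be a martingale measure with intensity $\Lambda$, and let $\kappa$ be a continuous adapted process. Let $(\hat b,\hat\sigma,\hat\sigma_0)_t(m,x)$ be predictable fields whose supremum norms and Lipschitz constants in $x$ are at most $\kappa_t$, $\Lambda$--a.e. Let $\eta_0$ be a deterministic probability density in $L^2(\R^n)$. There is at most one continuous adapted $\Pc(\R^n)$--valued process $\eta$ such that, for all $f\in C^2_b(\R^n)$,
\begin{equation}\label{eq:linear}
\la f,\eta_t\ra=\la f,\eta_0\ra+\int_0^t\!\!\int\big\la\hat b\cdot\nabla f+\tfrac12(\hat\sigma\hat\sigma^\top+\hat\sigma_0\hat\sigma_0^\top):\nabla^2f,\eta_s\big\ra\d\Lambda+\int_0^t\!\!\int\la\hat\sigma_0^\top\nabla f,\eta_s\ra\cdot\d M.
\end{equation}
\end{lemma}

\begin{proof}
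By stopping, we may assume that the bounds on the coefficients are constant. Let $\mathsf g_\epsilon$ be the centered Gaussian density with covariance $\epsilon\mathrm I_n$. For a finite signed measure $\lambda$, set
\[
Q_\epsilon(\lambda):=\|\mathsf g_{\epsilon/2}*\lambda\|^2_{L^2}=\iint\mathsf g_\epsilon(x-y)\lambda(\d x)\lambda(\d y).
\]
As $\epsilon\downarrow0$, this increases to $\|\lambda\|^2_{L^2}\in[0,\infty]$.

Let $(\lambda_t)$ be a solution, or a difference of two solutions. Take $f=\mathsf g_{\epsilon/2}(z-\cdot)$, apply It\^o's formula to $\la f,\lambda_t\ra^2$, take expectations and integrate in $z$. We get
\[
\E Q_\epsilon(\lambda_t)=Q_\epsilon(\lambda_0)+\E\int_0^t\!\!\int\Big[\iint\Psi(x,y)\lambda_s(\d x)\lambda_s(\d y)\Big]\d\Lambda.
\]
Here, with $\Delta c:=c(x)-c(y)$ and the derivatives of $\mathsf g_\epsilon$ evaluated at $x-y$,
\[
\Psi=\Delta\hat b\cdot\nabla\mathsf g_\epsilon+\tfrac12\big(\Delta\hat\sigma\Delta\hat\sigma^\top+\Delta\hat\sigma_0\Delta\hat\sigma_0^\top\big):\nabla^2\mathsf g_\epsilon+\hat\sigma(x)\hat\sigma(y)^\top:\nabla^2\mathsf g_\epsilon.
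\]
The double integral of the last term is $-\int|\la\hat\sigma^\top\nabla\mathsf g_{\epsilon/2}(z-\cdot),\lambda_s\ra|^2\d z\le0$. The other terms are bounded in absolute value by $C\mathsf g_{2\epsilon}(x-y)$, because $|z||\nabla\mathsf g_\epsilon(z)|+|z|^2|\nabla^2\mathsf g_\epsilon(z)|\le C\mathsf g_{2\epsilon}(z)$. Thus, with $|\lambda_s|$ the total variation measure,
\[
\E Q_\epsilon(\lambda_t)\le Q_\epsilon(\lambda_0)+C\int_0^t\E Q_{2\epsilon}(|\lambda_s|)\d s.
\]
For a solution $\eta\ge0$, we use $Q_{2\epsilon}\le Q_\epsilon$ and Gronwall's lemma to get $\sup_t\E\|\eta_t\|_{L^2}^2<\infty$. For a difference of solutions, letting $\epsilon\to0$ then gives $\E\|\lambda_t\|^2_{L^2}\le C\int_0^t\E\|\lambda_s\|^2_{L^2}\d s<\infty$. Hence $\lambda=0$.
\end{proof}

\subsubsection{Approximation of a response by controls}

\begin{proposition}\label{prop:response}
Let $N_k\to\infty$, and let $(e^k)$ be a tame sequence of $\mathbb F^{N_k}$--flows such that $\om^k:=\om[e^k]$ converges in law to $\Pr\in\PV$. Let $(\mu',\gamma)$ be a response to $\Pr$. There are profiles $\overline\beta^k=(\beta^{k,i})_{i\le N_k}$ such that, with $(\mu'^k,\mub'^k):=\Upsilon^{\overline\beta^k}(e^k)$,
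\begin{equation}\label{eq:realize}
(\om^k,\mu'^k)\to(\om,\mu')\ \mbox{in law},\qquad\mub'^k\ \mbox{follows}\ \gamma,\qquad\frac1{N_k}\sum_iR_i(e^k,\beta^{k,i})\to J(\Pr;\mu',\gamma).
\end{equation}
The control $\beta^{k,i}$ is a function of $(\xi^i,W^i,B,e^k)$, and this function does not depend on $i$. If $\mub^k$ is constant on the cells of a grid of mesh $h_k\to0$, the controls can be taken constant on the same cells.
\end{proposition}

\begin{proof}
Take grids of mesh $h=h_k\to0$, namely the given ones in the last case. We write $N=N_k$ and $K=K_t(\pi,m)$. A parameter $\delta\in(0,1)$ is fixed until the end of the proof.

\step{Step 1: Regularization}
Let $\psi:\R^n\to[0,1]$ be smooth, equal to $1$ on $\{|y|\le1\}$ and to $0$ on $\{|y|\ge2\}$. Put $\chi(y):=y\psi(\delta y)$, and define functions of $(t,y,\pi,m,u)$ by
\[
b^\delta:=\Lc_t^{\pi,m}\chi(y,u),\qquad(\sigma^\delta,\sigma^\delta_0):=D\chi(y)\,(\sigma,\sigma_0),\qquad a^\delta:=\sigma^\delta(\sigma^\delta)^\top+\sigma_0^\delta(\sigma_0^\delta)^\top,
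\]
where $\Lc$ acts on each component. Then $(b^\delta,\sigma^\delta,\sigma_0^\delta)=(b,\sigma,\sigma_0)$ for $|y|<1/\delta$. With $C$ independent of $\delta$, we have
\begin{equation}\label{eq:cutoff}
|b^\delta|+|\sigma^\delta|^2+|\sigma_0^\delta|^2\le C(K+1/\delta)^2.
\end{equation}
Let $\rho$ be the probability density proportional to $\exp(-\sqrt{1+|z/\delta|^2})$. It satisfies $|\nabla\rho|+|\nabla^2\rho|\le C_\delta\rho$. For $m'\in\PU$, $x\in\R^n$ and $\lambda\in\Pc(\R^n)$, set
\[
\Gamma(m',x)(\d y,\d u):=\frac{\rho(x-\chi(y))\,m'(\d y,\d u)}{\int\rho(x-\chi(y'))\,m'(\d y',U)},\qquad\Theta(\lambda,m'):=\lambda(\d x)\Gamma(m',x)(\d y,\d u).
\]
Both maps are continuous for the weak topologies. For bounded $\varphi$, the first two derivatives of $x\mapsto\la\varphi,\Gamma(m',x)\ra$ are bounded by $C_\delta\|\varphi\|_\infty$, uniformly in $m'$.

Let $\eta^\delta_t:=(\mu'_t\circ\chi^{-1})*\rho$. The first marginal of $\gamma_t(m)$ is $\mu'_t$, so
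\begin{equation}\label{eq:bayes}
\Theta(\eta^\delta_t,\gamma_t(m))=\rho(x-\chi(y))\d x\,\gamma_t(m)(\d y,\d u),\qquad\mb\mbox{--a.e.}
\end{equation}
Let $(\hat b,\hat a,\hat\sigma_0)_t(m,x)$ be the integral of $(b^\delta,a^\delta,\sigma^\delta_0)(t,\cdot,\mu,m,\cdot)$ against $\Gamma(\gamma_t(m),x)$. The matrix $\hat a-\hat\sigma_0\hat\sigma_0^\top$ is nonnegative by Jensen's inequality. Let $\hat\sigma$ be its square root. A nonnegative matrix field with second derivatives bounded by $A$ has a $C\sqrt A$--Lipschitz square root \cite[Theorem 5.2.3]{SV}. Hence $(\hat b,\hat\sigma,\hat\sigma_0)$ satisfies the bounds of Lemma \ref{lem:unique}, with $\kappa_t=C_\delta(1+\|\mu\|_t)^2$.

For $f\in C_b^2(\R^n)$, the function $(f*\rho)\circ\chi$ is constant outside a compact set, so we may use it in \eqref{eq:FP}. By \eqref{eq:bayes}, this shows that $\eta^\delta$ solves \eqref{eq:linear}.

\step{Step 2: The controls}
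Fix a dense sequence in $\PU$. Let $\mathrm{pr}_k$ be a Borel nearest point projection on its first $\lfloor\sqrt N\rfloor$ terms. It tends to the identity uniformly on compact sets. So, for a regular map $G$, the processes $\mathrm{pr}_k(G_{[t]}(\om^k,\mub^k_t))$ follow $G$. Let $G$ tend to $\gamma$ in $\mb$--measure slowly enough as $k\to\infty$. We obtain predictable processes $\gamma^k$ which follow $\gamma$ and take at most $\sqrt N$ values. They are constant on the cells if $\mub^k$ is.

For $j\ge1$, let $V^i_j$ be a uniform variable on $[0,1]$, given by a fixed function of $W^i_{t_j}-W^i_{t_{j-1}}$. On $[0,t_2]$, let $(Y^i,\beta^{k,i})$ be a fixed point of $\R^n\times U$, and let $S^i_t:=\chi(\xi^i)+\Phi(\rho,V_1^i)$. On the cell $(t_j,t_{j+1}]$, $j\ge2$, define inductively
\begin{align*}
(Y^i_t,\beta^{k,i}_t)&:=\Phi\big(\Gamma(\gamma^k_t,S^i_{t_{j-1}}),V^i_j\big),\\
\d S^i_t&:=b^\delta\d t+\sigma^\delta\d W^i_t+\sigma_0^\delta\d B_t,\qquad\mbox{with coefficients evaluated at }(t,Y^i_t,\mu^k,\mub^k_t,\beta^{k,i}_t).
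\end{align*}
The controls belong to $\Ac^N$ and have the announced form. Let
\[
\Theta^k_t:=\frac1N\sum_i\delta_{(S^i_t,Y^i_t,\beta^{k,i}_t)},\qquad\eta^k_t:=\frac1N\sum_i\delta_{S^i_t}\quad(t\ge t_2).
\]
To make $\eta^k$ adapted, set it equal to $\eta_0^\delta$ on $[0,t_1]$ and interpolate linearly on $[t_1,t_2]$. By the law of large numbers, $\eta^k_{t_2}\to\eta^\delta_0$ in probability. By \eqref{eq:cutoff} and \eqref{eq:aldous}, the $S^i$ are tight, uniformly in $(k,i)$. Thus $(\eta^k)$ is tight in $C([0,T];\Pc(\R^n))$.

\step{Step 3: A law of large numbers}
The variable $\gamma^k_t$ may depend on the $V^i_j$, so we treat all its possible values at once. Let $\varphi$ be bounded and Lipschitz on $\R^n\times\R^n\times U$, and let $t\in(t_j,t_{j+1}]$ with $j\ge2$. The variables $(V^i_j)_{i\le N}$ are independent of each other and of $\mathcal F^N_{t_{j-1}}$, whereas the $S^i_{t_{j-1}}$ are $\mathcal F^N_{t_{j-1}}$--measurable. Summing the variances over the possible values of $\gamma^k_t$ gives
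\[
\E\Big|\frac1N\sum_i\Big(\varphi(S^i_{t_{j-1}},Y^i_t,\beta^{k,i}_t)-\big\la\varphi(S^i_{t_{j-1}},\cdot),\Gamma(\gamma^k_t,S^i_{t_{j-1}})\big\ra\Big)\Big|^2\le\frac{\|\varphi\|_\infty^2}{\sqrt N}.
\]
Both terms are bounded and uniformly Lipschitz in the displayed argument $S^i_{t_{j-1}}$. We may therefore replace it by $S^i_t$, with a vanishing error. Using a countable convergence determining family of functions $\varphi$, we get
\begin{equation}\label{eq:LLN}
\mathrm{dist}\big(\Theta^k_t,\Theta(\eta^k_t,\gamma^k_t)\big)\to0\quad\mbox{in measure},
\end{equation}
for a metric that induces the weak topology.

\step{Step 4: Identification}
Apply It\^o's formula to $\la f,\eta^k_t\ra$ on $[t_2,T]$, for $f\in C^2_b(\R^n)$. The average of the integrals against the $W^i$ is $O(N^{-1/2})$ in $L^2$. The coefficients of $\d t$ and $\d B_t$ are
\[
\big\la b^\delta\cdot\nabla f(x)+\tfrac12a^\delta:\nabla^2f(x),\Theta^k_t\big\ra\qquad\mbox{and}\qquad\big\la(\sigma_0^\delta)^\top\nabla f(x),\Theta^k_t\big\ra,
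\]
where $b^\delta,a^\delta,\sigma_0^\delta$ are evaluated at $(t,y,\mu^k,\mub^k_t,u)$. By \eqref{eq:LLN}, (C) and \eqref{eq:cutoff}, we may replace $\Theta^k_t$ by $\Theta(\eta^k_t,\gamma^k_t)$. Lemma \ref{lem:integrals} then shows that, for any limit point $(\om,\eta)$ of $(\om^k,\eta^k)$, the process $\eta$ solves \eqref{eq:linear} in the filtration of $(\om,\eta)$. So does $\eta^\delta$, and Lemma \ref{lem:unique} gives $\eta=\eta^\delta$. Since $\eta^\delta$ is a function of $\om$, we conclude that, in law,
\begin{equation}\label{eq:identified}
(\om^k,\eta^k)\to(\om,\eta^\delta),\qquad(t,\om^k,\mub^k_t,\Theta^k_t)\to\big(t,\om,m,\ \rho(x-\chi(y))\d x\,\gamma_t(m)(\d y,\d u)\big).
\end{equation}

\step{Step 5: Return to the true dynamics}
Draw $i$ uniformly in $\{1,\dots,N\}$, independently of everything else, and write $S,Y,\beta,X$ for $S^i,Y^i,\beta^{k,i},X^i[e^k,\beta^{k,i}]$. Omitting the arguments $(t,\mu^k,\mub^k_t,\beta_t)$, set
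\[
r_t:=|b^\delta(Y_t)-b(S_t)|+|(\sigma^\delta,\sigma_0^\delta)(Y_t)-(\sigma,\sigma_0)(S_t)|^2.
\]
Compare both terms with the coefficients at $\chi(Y_t)$. By \eqref{eq:cutoff} and $|\chi|\le2/\delta$,
\[
r_t\le C\big(|S_t-\chi(Y_t)|+|S_t-\chi(Y_t)|^2\big)+C\big(K_t(\mu^k,\mub^k_t)+1/\delta\big)^2\mathbf 1_{\{|Y_t|\ge1/\delta\}},
\]
with $C$ independent of $\delta$. On $\{\sup_t|S_t|\le A\}$, the first term is bounded. The second is uniformly integrable and upper semicontinuous in its arguments. Thus \eqref{eq:identified} gives, for every $A$,
\[
\limsup_k\E\Big[\mathbf 1_{\{\sup_t|S_t|\le A\}}\int_{t_2}^Tr_t\d t\Big]\le C\delta+C\int\!\!\int_{|y|\ge1/\delta}\big(K_t(\mu,m)+|y|\big)^2\mu'_t(\d y)\,\d\mb.
\]
The right side does not depend on $A$, and it vanishes as $\delta\to0$. For fixed $\delta$, the variables $\sup_t|S_t|$ are tight. Hence $\lim_{\delta\to0}\limsup_k\P(\int_{t_2}^Tr_t\d t\ge\epsilon)=0$ for each $\epsilon\in(0,1)$.

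Let $\tau$ be the first time at which $\int_{t_2}^tr_s\d s=\epsilon$. The Lipschitz condition and Gronwall's lemma give
\[
\E\sup_{t\le\tau\wedge T}|X_t-S_t|^2\le C\epsilon+C\E\sup_{t\le t_2}|X_t-S_t|^2\le C\big(\epsilon+\delta^2+\E|\xi-\chi(\xi)|^2\big)+o(1)
\]
as $k\to\infty$. Therefore
\[
\lim_{\delta\to0}\limsup_k\E\big[1\wedge\sup_t|X_t-S_t|\big]=0.
\]
This controls the bounded Lipschitz distance between $\mu'^k_t$ and $\eta^k_t$, uniformly in $t$. It also controls the distance between $\mub'^k_t$ and the $(x,u)$--marginal of $\Theta^k_t$. As $\delta\to0$, the corresponding limits in \eqref{eq:identified} tend to $\mu'$ and $\gamma$. Letting $\delta=\delta_k\to0$ slowly enough, we obtain the first two claims of \eqref{eq:realize}, with the weak topologies on the values of $\mu'^k$ and $\mub'^k$. They hold for $\Wc_p$ as well, since $(\mu'^k,\mub'^k)$ is tame by Lemma \ref{lem:est}$(iii)$. The third claim follows from Lemma \ref{lem:rule}$(ii)$.
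\end{proof}

If the $e^k$ are $B$--flows, we apply the proposition with $N_k=k$. Then $\beta^{k,i}=\beta^k(\xi^i,W^i,B)$ for a single $\beta^k\in\Ac$, and by symmetry
\begin{equation}\label{eq:single}
R(e^k,\beta^k)\to J(\Pr;\mu',\gamma).
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:limit} (Limit Theorem)}

\paragraph{First point (i)}
The flows $e^N:=e^{\ab^N}$ are tame, which gives relative compactness. We now work along a subsequence with limit $\Pr$. By It\^o's formula, the left side of \eqref{eq:approxFP} is an average of $N$ orthogonal integrals against the $W^i$, so it is $O(N^{-1/2})$ in $L^2$. Lemma \ref{lem:rule} gives $\Pr\in\PV$ and the convergence of the average rewards.

Let $\ab'$ be obtained from $\ab^N$ by changing one control. The flows $e^N$ and $\Upsilon^{\ab'}(e^N)$ differ by a single particle, so $D(e^N,\Upsilon^{\ab'}(e^N))^p\le C/N$. By Lemma \ref{lem:est}$(ii)$, $D(e^N,e^{\ab'})^p\le C/N$. Lemma \ref{lem:est}$(iv)$ then yields
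\begin{equation}\label{eq:freeze}
\sup_{i\le N,\ \beta\in\Ac^N}\big|J_i((\ab^N)^{-i},\beta)-R_i(e^N,\beta)\big|\to0.
\end{equation}
Given a response $(\mu',\gamma)$, take the controls $\beta^{N,i}$ of Proposition \ref{prop:response}. Then
\[
\frac1N\sum_i\Ec_i(\ab^N)\ge\frac1N\sum_i\big(R_i(e^N,\beta^{N,i})-J_i(\ab^N)\big)-o(1)\longrightarrow J(\Pr;\mu',\gamma)-J(\Pr).
\]
It remains to take the supremum over the responses.

\paragraph{Second point (ii)}
The flows $e^{\alpha^k}$ are tame. Conditioning It\^o's formula on $B$ shows that the left side of \eqref{eq:approxFP} is zero, so Lemma \ref{lem:rule} applies again. Finally, \eqref{eq:single} gives $\liminf_kv(e^{\alpha^k})\ge V(\Pr)$. \qed

\subsection{The converse limit result}

\paragraph{Strategy of the proof}
We must generate $\om$ from the common noise without giving any advantage to a deviating player. Extra randomness can be read from a short piece of a Brownian path, as in \cite{DPT,Djete}. But if all of it were read at the start, the player would know the future of $\om$. We therefore read it step by step. We also read it on time intervals of small total length, so that the player cannot hedge it through $\sigma_0$. During the remaining time, the common noise reproduces $M$. For this we represent $M$ by a white noise on $[0,T]\times[0,1]$, and we exchange the two coordinates inside each cell of a grid.

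\subsubsection{Approximation of a rule by flows adapted to the common noise}

\begin{proposition}\label{prop:recovery}
Let $\Pr\in\PV$. Assume that $\ell\ge1$, or that $\ell=0$ and $\Pr$ is a Dirac mass. There is a tame sequence of $B$--flows $e^k$ such that $\om[e^k]$ converges in law to $\Pr$ and $\limsup_kv(e^k)\le V(\Pr)$.
\end{proposition}

\begin{proof}
Only laws matter, so we may use a different common noise $B^k$ for each $k$. Suppose that $\ell\ge1$. In the other case $\om$ is deterministic, and the same proof applies once Step 2 and all terms involving a common noise are deleted.

We work on the product of $(\Omb,\Pr)$ with a space carrying the following independent objects: $\xi$, $W$, uniform variables $(\vartheta_{k,j})$, and an $\R^\ell$--valued white noise $\WN'$ on $[0,T]\times[0,1]$. Let $\Hc_t$ be generated by $\Gc_t$, the restriction of $\WN'$ to $[0,t]\times[0,1]$, the whole of $(\xi,W,(\vartheta_{k,j}))$, and the null sets.

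\step{Step 1: A white noise}
Set $\mf_t(\theta):=\Phi(\Lambda_t,\theta)$ for $\theta\in[0,1]$. We recall how $M$ is represented by a white noise, as in \cite{EKM}. For $a\in L^2([0,1])$, let $\bar a_t(\om,m)$ be predictable and such that $\bar a_t(\mf_t(\theta))$ is the conditional expectation of $a(\theta)$ given $(t,\om_{t\wedge\cdot},\mf_t(\theta))$, under $\d t\,\d\Pr\,\d\theta$. Define
\[
\WN_t(a):=\int_0^t\!\!\int\bar a_s(m)M(\d s,\d m)+\int_0^t\!\!\int_0^1\big(a(\theta)-\bar a_s(\mf_s(\theta))\big)\WN'(\d s,\d\theta).
\]
These are continuous $(\Hc_t)$--martingales with $\la\WN(a),\WN(a')\ra_t=t\,\mathrm I_\ell\int aa'\d\theta$. By L\'evy's theorem, $\WN$ is an $(\Hc_t)$--white noise. For predictable $z\in L^2(\mb;\R^\ell)$,
\begin{equation}\label{eq:white}
\iint z_s(m)\cdot M(\d s,\d m)=\iint z_s(\mf_s(\theta))\cdot\WN(\d s,\d\theta).
\end{equation}
Indeed, both sides have the same covariation with every $\WN(a)$. The right side is thus an orthogonal projection of the left side, and their norms are equal.

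Let $Z$ be a bounded Borel function of $\om$. Projecting in $L^2(\Pr)$ on the integrals against $M$, we write
\begin{equation}\label{eq:KW}
Z=\iint z_s(m)\cdot M(\d s,\d m)+Z^\perp.
\end{equation}
Then $Z^\perp$ is orthogonal to all square integrable $(\Hc_t)$--stochastic integrals against $\WN$. It suffices to check this for $AA'(\WN_t(a)-\WN_s(a))$, where $A$ is bounded and $\Gc_s$--measurable, and $A'$ is a bounded $\Hc_s$--measurable function of the added variables. The $M$--part contributes zero, because $A'$ is independent of $\om$. The $\WN'$--part is centered given $\Gc_T\vee\Hc_s$.

\step{Step 2: The common noise}
For $k\ge2$, take the grid of mesh $h=T2^{-k}$. Put $\theta_k:=1-1/k$ and $s_j:=t_j+\theta_kh$. We construct $B^k$ cell by cell, starting from $B^k_0=0$. On $[t_j,s_j]$, take a continuous version of
\[
B^k_{t_j+\theta h}-B^k_{t_j}:=\WN\big((t_j,t_{j+1}]\times[0,\theta]\big),\qquad0\le\theta\le\theta_k.
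\]
This is a piece of Brownian motion independent of $\Hc_{t_j}$.

Next, let $A:=B^k_{s_j\wedge\cdot}$ and $Y:=\om_{t_{j+1}\wedge\cdot}$. There is a Borel map $F$ such that $(A,F(A,w'))$ has the law of $(A,Y)$ when $w'$ is an independent Brownian path of length $h/k$. By the transfer theorem \cite[Theorem 6.10]{Kallenberg}, there is a function $w$ of $(A,Y,\vartheta_{k,j})$ such that $(A,Y,w)$ has the law of $(A,F(A,w'),w')$. So $w$ is a Brownian path independent of $A$, and $Y=F(A,w)$ a.s. We use $w$ for the increments of $B^k$ on $[s_j,t_{j+1}]$.

By induction, $B^k$ is a Brownian motion independent of $(\xi,W)$, and up to null sets
\begin{equation}\label{eq:sandwich}
\Gc_{t_j}\subset\sigma(B^k_{t_j\wedge\cdot})\subset\Hc_{t_j}\qquad\mbox{for all }j.
\end{equation}
For $j=0$, note that $\Gc_0$ is trivial.

\step{Step 3: The flows}
Let $\tau_k(t,\theta):=[t]+\theta h$. This map sends $\d t\,\d\theta$ to $\d t$ on each cell. A \emph{$k$--step field} $\zeta_t(\theta)$ is a Borel function of $([t],\om_{[t]\wedge\cdot},\theta)$. It defines a process $\check\zeta$ by $\check\zeta_{\tau_k(t,\theta)}:=\zeta_t(\theta)$, $\theta\in(0,1]$. By \eqref{eq:sandwich}, $\check\zeta$ is predictable for the filtration of $B^k$. If $\zeta$ is $\R^\ell$--valued and square integrable, then
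\begin{equation}\label{eq:swap}
\int_{t_j}^{s_j}\check\zeta_s\cdot\d B^k_s=\int_{t_j}^{t_{j+1}}\!\!\int_0^{\theta_k}\zeta_s(\theta)\cdot\WN(\d s,\d\theta).
\end{equation}
This is clear for step functions of $\theta$, and extends by isometry.

The $\sigma$--fields generated by $([t],\om_{[t]\wedge\cdot},\theta)$ increase with $k$ to the one generated by $(t,\om_{t\wedge\cdot},\theta)$. Hence there are $k$--step fields $\mf^k$ with $\E\iint\Wc_p(\mf^k,\mf)^q\d\theta\d t\to0$. Define $e^k$ by
\[
\mu^k_t:=\mu_{(t-h)^+},\qquad\mub^k_{\tau_k(t,\theta)}:=\mf^k_t(\theta).
\]
These are $B^k$--flows, and they form a tame sequence. Clearly $\mu^k\to\mu$ and $\delta_{\mub^k_t}(\d m)\d t\to\Lambda$ in probability. The intervals $[s_j,t_{j+1}]$ have total length $T/k$. So \eqref{eq:swap} and \eqref{eq:white} give $\int_0^t\phi_i(\mub^k_s)\d B^k_s\to M^i_t$ in $L^2$ whenever $t/T$ is dyadic. By tightness, $\om[e^k]\to\om$ in probability.

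\step{Step 4: A covariance formula}
Let $H^k$ be predictable for the filtration of $(\xi,W,B^k)$ and bounded in $L^q(\d t\otimes\P)$. Let $t/T$ be dyadic, and let $Z,z$ be as in \eqref{eq:KW}. We claim that
\begin{equation}\label{eq:cov}
\E\Big[Z\int_0^tH^k_s\cdot\d B^k_s\Big]=\E\int_0^t\!\!\int_0^1z_s(\mf_s(\theta))\cdot H^k_{\tau_k(s,\theta)}\,\d\theta\,\d s+o(1).
\end{equation}
By H\"older's inequality, the intervals $[s_j,t_{j+1}]$ contribute $o(1)$ to both sides. Let $I_j:=\int_{t_j}^{s_j}H^k_s\cdot\d B^k_s$. By \eqref{eq:sandwich}, $I_j$ is centered given $\Hc_{t_j}$. It is measurable with respect to $\Hc_{t_j}$ and the increments of $\WN$ on the cell. By It\^o's representation theorem, $I_j$ is an $(\Hc_t)$--stochastic integral against $\WN$ over this cell. Hence $\E[Z^\perp I_j]=0$.

By \eqref{eq:white}, we may thus replace $Z$ by $\iint z(\mf)\cdot\d\WN$. Choose $k$--step fields $\zeta^k$ which vanish for $\theta>\theta_k$ and tend to $z(\mf)$ in $L^2$. By \eqref{eq:swap}, $\iint\zeta^k\cdot\d\WN=\int_0^T\check\zeta^k\cdot\d B^k$. The isometry for $B^k$ now gives \eqref{eq:cov}.

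\step{Step 5: Deviations converge to a response}
Choose controls $\beta^k$, predictable for the filtration of $(\xi,W,B^k)$, with $R(e^k,\beta^k)\ge v(e^k)-1/k$. Let $X^k:=X[e^k,\beta^k]$. Let $Q^k$ be the image of $\d s\,\d\theta\,\d\P$ under
\[
\big((s,\om_{s\wedge\cdot},\mf_s(\theta)),\ (X^k_{\tau_k(s,\theta)},\beta^k_{\tau_k(s,\theta)})\big).
\]
We pass to a subsequence along which $v(e^k)$ tends to its upper limit, $Q^k$ converges weakly, and $(\om,X^k)$ converges in law to some $(\om,X)$. The first marginal of $Q^k$ does not depend on $k$. Disintegrating the limit with respect to it gives a predictable kernel $\gamma_s(\om,m)(\d x,\d u)$. Set $\mu'_t:=\Law(X_t|\om)$. This process has paths in $\CW$, and $\E\|\mu'\|_T^p<\infty$.

In both convergences the first marginal is fixed. They therefore extend to uniformly integrable test functions which are only Borel in the first variable and continuous in the second. This is the basic property of stable convergence \cite{JacMem}.

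Let $f\in C_c^2(\R^n)$ and let $t/T$ be dyadic. Apply It\^o's formula to $f(X^k_t)$, multiply by $Z$ and take expectations. The $\d W$ term vanishes, because $W$ is independent of $(\om,\xi,B^k)$. For the $\d B^k$ term we use \eqref{eq:cov}. In the $\d s$ term we change variables by $\tau_k$, which makes the integrand $\Hc_{(s+h)\wedge T}$--measurable. Let $Z_s$ be a predictable process equal to $\E[Z|\Gc_s]$ for a.e. $s$. Since
\[
\int_0^T\E\big|\E[Z|\Hc_{(s+h)\wedge T}]-Z_s\big|^2\d s\le h\,\E Z^2,
\]
we may replace $Z$ by $Z_s$ in that term. By (C), we may also replace $(\tau_k,\mu^k,\mf^k)$ by $(s,\mu,\mf)$ in the coefficients. Letting $k\to\infty$, we obtain
\[
\E\big[Z(\la f,\mu'_t\ra-\la f,\nu\ra)\big]=\int_{\{s\le t\}}\Big(Z_s\la\Lc^{\mu,m}_sf,\gamma_s(m)\ra+z_s(m)\cdot\la\Bc_s^{\mu,m}f,\gamma_s(m)\ra\Big)\d\mb.
\]
By predictability and \eqref{eq:KW}, the right side is the expectation of $Z$ times the sum of the two integrals in \eqref{eq:FP}. As $Z$ is arbitrary, \eqref{eq:FP} holds at dyadic times, and by continuity at all times. In particular, $\mu'$ is adapted.

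Let $F$ be bounded and predictable, and let $f$ be bounded and Lipschitz on $\R^n$. Since $X^k_{\tau_k(s,\theta)}-X^k_s\to0$ in measure,
\[
\int F\la f,\gamma\ra\d\mb=\lim_k\E\iint F_s(\om,\mf_s(\theta))f(X^k_s)\d\theta\d s=\int F\la f,\mu'_s\ra\d\mb.
\]
So the first marginal of $\gamma$ is $\mu'$, and $(\mu',\gamma)$ is a response. Finally, (C) and uniform integrability give $R(e^k,\beta^k)\to J(\Pr;\mu',\gamma)\le V(\Pr)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:converse} (Converse Limit Theorem)}

In view of Theorem \ref{thm:limit}, only upper bounds on the regrets are needed.

\paragraph{First point (i)}
Take $(e^k)$ from Proposition \ref{prop:recovery}. Apply Proposition \ref{prop:response} with $N_k=k$ to the response $(\mu,\mathrm{id})$. The resulting controls have the form $\alpha^k(\xi^i,W^i,B)$, with $\alpha^k\in\Ac$ and $R(e^k,\alpha^k)\to J(\Pr)$. By \eqref{eq:realize} and uniform integrability, their empirical flows $e'^k$ satisfy $D(e^k,e'^k)\to0$.

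The flow $\Upsilon^{\alpha^k}(e^k)$ is the conditional mean of $e'^k$ given $B$. By convexity of $\Wc_p^p$, we get $D(e^k,\Upsilon^{\alpha^k}(e^k))\to0$, and Lemma \ref{lem:est}$(ii)$ gives $D(e^k,e^{\alpha^k})\to0$. By Lemma \ref{lem:est}$(iv)$, $\Pr^{\alpha^k}\to\Pr$ and
\[
\limsup_k\Ec(\alpha^k)=\limsup_k\big(v(e^k)-R(e^k,\alpha^k)\big)\le V(\Pr)-J(\Pr).
\]

\paragraph{Second point (ii)}
Fix $\alpha\in\Ac$, and let $\ab^N$ be the profile $\alpha^i:=\alpha(\xi^i,W^i,B)$. Given $B$, the pairs $(X^i[e^\alpha,\alpha^i],\alpha^i)$ are independent and identically distributed. The law of large numbers and the moment bound give $D(e^\alpha,\Upsilon^{\ab^N}(e^\alpha))\to0$. Hence $D(e^\alpha,e^{\ab^N})\to0$ and $\Pr^{\ab^N}\to\Pr^\alpha$. Conditioning on $(\xi^j,W^j)_{j\ne i}$ shows that $\sup_{\beta\in\Ac^N}R_i(e^\alpha,\beta)=v(e^\alpha)$. By \eqref{eq:freeze} and Lemma \ref{lem:est}$(iv)$, we obtain $\max_i\Ec_i(\ab^N)\to\Ec(\alpha)$. A diagonal argument concludes the proof in the cases covered by $(i)$.

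Now let $\ell=0$ and let $\Pr$ be arbitrary. We lift $\Pr$ by Proposition \ref{prop:compare}$(iii)$, and apply $(i)$ in the model with $\ell=1$ and $\sigma_0=0$. Given a control $\alpha$ of that model, we let the first coordinate of $W^N$ play the role of $B$. The players $i<N$ use $\alpha(\xi^i,W^i,B)$, and player $N$ uses a $1/N$--optimal reply to these controls. Player $N$ has weight $1/N$ in the empirical measures, so the previous argument still applies to the flows and to the players $i<N$. The regret of player $N$ is at most $1/N$. We conclude again by a diagonal argument. \qed

\section{Proof of Theorem \ref{thm:existence} (Existence)}\label{sec:existence}

We discretize the information carried by the common noise, an idea of \cite{CDL} also used in \cite{BT}. We restrict the controls to the same time grid. By Proposition \ref{prop:response}, this restriction disappears in the limit.

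\subsection{A discretized equilibrium}

Fix $k$ and take the grid of mesh $h=T/k$. A \emph{step control} is an element of $\Ac$ which is constant on the cells. Let $\Delta_j:=B_{t_{j+1}}-B_{t_j}$. Let $\widehat\Delta_j$ be the conditional expectation of $\Delta_j$ given a finite sub--$\sigma$--field of $\sigma(\Delta_j)$, chosen so that $\E|\Delta_j-\widehat\Delta_j|^2\le h/k$. Set $\Dc_j:=\sigma(\widehat\Delta_i:i<j)$ and $\Dc:=\Dc_k$.

Let $A:=2C_0$, with $C_0$ as in Lemma \ref{lem:est}. Let $\Kc_0$ be the set of flows such that, on each cell $(t_j,t_{j+1}]$, the process $\mub$ is constant, $(\mu_t,\mub_t)$ is $\Dc_j$--measurable, and
\[
\E\big[\|\mu\|_t^q+|\mub_t|^q\big]\le A\exp(At).
\]
As $\Dc$ is finite, $\Kc_0$ is a closed convex subset of a finite product of copies of $\CW$ and $\PU$, and its topology is given by $D$. For $e\in\Kc_0$, a step control $\beta$ and $X=X[e,\beta]$, define
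\[
\Xi(e,\beta)_t:=\big(\Law(X_{(t-h)^+}|\Dc),\ \Law(X_{[t]},\beta_t|\Dc)\big).
\]
On the cell $(t_j,t_{j+1}]$, conditioning on $\Dc$ or on $\Dc_j$ gives the same result. By Lemma \ref{lem:est}$(i)$ and Jensen's inequality, $\Xi(e,\beta)\in\Kc_0$.

Let $\Kc\subset\Kc_0$ be the closed convex hull of all the $\Xi(e,\beta)$. The processes $X$ are tight with bounded $q$-th moments. The same holds for their laws given an atom of $\Dc$, and for mixtures of these laws. Hence $\Kc$ is compact. Countably many test functions embed it affinely and homeomorphically in $\R^{\mathbb N}$.

By Lemma \ref{lem:est}$(iv)$, the maps $R(\cdot,\beta)$ are equicontinuous on $\Kc$. Their supremum $v_k$ over step controls is thus continuous. The open sets $\{R(\cdot,\beta)>v_k-1/k\}$ cover $\Kc$. Take a finite subcover, given by $\beta_1,\dots,\beta_r$, and a subordinate continuous partition of unity $(\lambda_i)$. By \eqref{eq:lip}, the map
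\[
\Kc\ni e\longmapsto\sum_{i=1}^r\lambda_i(e)\,\Xi(e,\beta_i)\in\Kc
\]
is continuous. The Schauder--Tychonoff theorem gives a fixed point $e^k$.

Draw an independent index $I$ with law $(\lambda_i(e^k))_i$, and put $\alpha^k:=\beta_I$ and $X^k:=X[e^k,\beta_I]$. Then
\begin{equation}\label{eq:discrete}
\mu^k_t=\Law(X^k_{(t-h)^+}|\Dc),\qquad\mub^k_t=\Law(X^k_{[t]},\alpha^k_t|\Dc),\qquad\sum_i\lambda_i(e^k)R(e^k,\beta_i)\ge v_k(e^k)-\frac1k.
\end{equation}

\subsection{Passage to the limit}

The constant $A$ does not depend on $k$. As in Lemma \ref{lem:est}$(iii)$, $(X^k)$ is tight and $(e^k)$ is tame. Along a subsequence, $\om[e^k]$ converges in law to some $\Pr$. If $\ell=0$, the $e^k$ are deterministic and $\Pr$ is a Dirac mass.

We check the hypotheses of Lemma \ref{lem:rule}$(i)$. The first follows from \eqref{eq:discrete} and the tightness of $(X^k)$. For the second, let $f\in C_c^2(\R^n)$ and write It\^o's formula for $f(X^k_{[t]})$. By (C), we may replace $X^k_s$ by $X^k_{[s]}$ in the $\d s$ and $\d B$ integrands. In the latter, we may also replace the time argument $s$ by $[s]$. The $\d B$ integral becomes a sum $\sum_jH_j\cdot\Delta_j$, where $H_j$ is independent of the increments of $B$ after $t_j$. Replacing $\Delta_j$ by $\widehat\Delta_j$ costs $O(k^{-1/2})$ in $L^2$, because the errors are martingale differences.

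We now condition on $\Dc$, which is a contraction in $L^1$. The $\d W$ integral disappears, and \eqref{eq:discrete} gives
\[
\la f,\mu^k_t\ra=\la f,\nu\ra+\int_0^t\la\Lc_s^{\mu^k,\mub^k_s}f,\mub^k_s\ra\d s+\sum_{t_{j+1}\le[t]}\big\la\Bc_{t_j}^{\mu^k,m_j}f,m_j\big\ra\cdot\widehat\Delta_j+o(1)\quad\mbox{in }L^1,
\]
where $m_j$ is the value of $\mub^k$ on $(t_j,t_{j+1}]$. By the same estimates, we may change $\widehat\Delta_j$ back to $\Delta_j$ and $t_j$ back to $s$. This is \eqref{eq:approxFP}, and so $\Pr\in\PV$.

Similarly, by (C), \eqref{eq:discrete} and Lemma \ref{lem:rule}$(ii)$, the left side of the inequality in \eqref{eq:discrete} tends to $J(\Pr)$. Let $(\mu',\gamma)$ be any response to $\Pr$. By the last assertion of Proposition \ref{prop:response}, \eqref{eq:single} holds with step controls $\beta^k$. Thus
\[
J(\Pr)\ge\liminf_kv_k(e^k)\ge J(\Pr;\mu',\gamma),
\]
and $\Pr$ is a measure--valued MFG solution.

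For compactness, let $(\Pr_k)$ be a sequence of solutions. Theorem \ref{thm:converse}$(ii)$ provides $1/k$--Nash equilibria with $N_k\uparrow\infty$ players whose laws are within $1/k$ of $\Pr_k$. By Theorem \ref{thm:limit}, a subsequence converges to a solution. The last assertion of the theorem follows from Theorem \ref{thm:converse}. \qed

\appendix
\section{Proof of Proposition \ref{prop:compare}}

$(i)$ The projection of a rule on $(\mu,\Lambda,B)$ is a reduced rule. Every reduced response is a response, so projecting does not increase the regret.

Conversely, take a reduced rule and add an independent white noise $\WN'$. Define
\[
M^j_t:=\int_0^t\la\phi_j,\Lambda_s\ra\d B_s+\int_0^t\!\!\int_0^1\big(\phi_j(\Phi(\Lambda_s,\theta))-\la\phi_j,\Lambda_s\ra\big)\WN'(\d s,\d\theta).
\]
Then $M^0=B$ and \eqref{eq:bracket} holds, so the law of $(\mu,\Lambda,M)$ is a rule. A response to this rule is adapted to the product filtration and solves an equation driven by $B$. This equation, the marginal constraint and the reward are linear in $(\mu',\gamma)$, and their coefficients do not involve $\WN'$. Integrating out $\WN'$ therefore gives a reduced response with the same reward. Hence the two regrets are equal.

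\medskip
$(ii)$ In \cite{Djete}, a deviation is a pair $(\mu',\Lambda')$. The process $\Lambda'$ is predictable for the filtration of $(\mu,\Lambda,B)$, and $\Lambda'_t$ is carried by measures with first marginal $\mu'_t$. The Fokker--Planck equation there is written for $f(\cdot-\sigma_0B_t)$. For constant $\sigma_0$ and bounded coefficients, this is equivalent to the It\^o form used here, as one sees by applying the product rule with $f(x)=\exp(\mathrm i\,z\cdot x)$. Our moment conditions are automatic in that setting \cite[Lemma 5.2]{DjeteMFC}.

By separability, the part of the generator and of the reward that contains the individual control involves $\Lambda'_t$ only through its mean $\int m'\Lambda'_t(\d m')$. Likewise, it involves $\gamma_t$ only through $\int\gamma_t(m)\Lambda_t(\d m)$. The other part involves the deviation only through $\mu'$. Given $\Lambda'$, set $\gamma_t(m):=\int m'\Lambda'_t(\d m')$. Given $\gamma$, set $\Lambda'_t:=\Lambda_t\circ\gamma_t^{-1}$. Both operations preserve the equation and the reward. The consistency condition $(\mu',\Lambda')=(\mu,\Lambda)$ of \cite{Djete} says that $(\mu,\mathrm{id})$ is a reduced response. The two notions of $\eps$--solution therefore coincide.

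\medskip
$(iii)$ Add an independent one--dimensional Brownian motion $B$, construct $M$ as in $(i)$, and integrate out both $B$ and $\WN'$. \qed

\end{document}
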